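# Extreme U-statistics for time series and non-smooth kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extreme U-statistic averages a location-scale invariant function of the $q$ largest observations over all subsamples of a growing size. Oorschot, Segers and Zhou proved its asymptotic normality for independent data, under an assumption on the bias that they verified for smooth kernels with $q=3$. They left serial dependence as an open problem. We prove asymptotic linearity and normality for $\beta$-mixing time series, for every $q$ and for kernels that need not be continuous. The bias is derived rather than assumed, and the second-order parameter may be zero. For independent data, a second moment of the kernel under the generalized Pareto law suffices, and no lower moment does. As an application, we obtain the limit law of the extreme U-Pickands estimator for time series.

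**Keywords:** U-statistic, absolute regularity, generalized Pareto distribution, extreme value index.

## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary sequence with continuous marginal distribution function $F$. Fix $q\ge3$ and a symmetric Borel function $K:\mathbb R^q\to\mathbb R$ that is location-scale invariant, so that $K(ax_1+b,\dots,ax_q+b)=K(x_1,\dots,x_q)$ for $a>0$ and $b\in\mathbb R$. Let $K_m$ be the function of $m$ arguments that applies $K$ to the $q$ largest ones. With $[n]=\{1,\dots,n\}$ and $X_I=(X_i)_{i\in I}$, the *extreme U-statistic* is
$$
U_n^m=\binom nm^{-1}\sum_{I\subset[n],\,|I|=m}K_m(X_I),\tag{1.1}
$$
where both $m$ and $k=n/m$ tend to infinity. If $F$ has extreme value index $\gamma$, then $U_n^m$ estimates the mean $\theta$ of the kernel under the generalized Pareto law $\mathrm{GP}(\gamma)$.

Consistency goes back to Segers [11]. The main theorem of Oorschot, Segers and Zhou [8, Theorem 3.1] states that $\sqrt k(U_n^m-\theta)$ is asymptotically normal. It requires independent observations, kernel moments of all orders, $m=o(n^{1-\epsilon})$ and a second-order parameter $\rho<0$. It also assumes, as Condition 5 there, that the rescaled difference between $U_n^m$ and its GP counterpart converges in probability. That assumption is verified only for $q=3$ and a class of continuously differentiable kernels [8, Theorem 3.2].

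We improve this theorem in three ways.

- **Dependence.** Theorem 3.1 gives the limit law for $\beta$-mixing sequences. This addresses the first open problem in [8, Section 6], which was posed for exact GP margins.
- **Kernels.** The assumption on the bias is replaced by one moment of arbitrarily small order. This holds for every $q$, and no smoothness of $K$ is needed.
- **Tails and moments.** The case $\rho=0$ is included. For independent data two moments under the GP law suffice (Theorem 2.1), and this is sharp (Proposition 2.2).

Part of the last item is anticipated by general theory. For independent data and bounded kernel variance, the Hájek projection approximates a U-statistic whenever $m=o(n)$; see Wager [12] and Peng, Coleman and Mentch [10]. We therefore do not claim the case of an independent, exactly GP sample as new. Those arguments center the statistic at its own mean and rely on independence.

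The bias was found in [12] for one scale-invariant kernel with $q=2$. The all block maxima estimator [9] is a relative with $q=1$, and its theory is also confined to independent data. Limit theorems for U-statistics of mixing sequences [7, 13], or of their block maxima [1], concern a fixed degree. The tail quantile approach of Drees [3, 4] covers dependent data, but requires a differentiable functional.

Our proof writes (1.1) as a rank-weighted statistic of the fixed degree $q$. The departure of $F$ from the GP law is treated as a change of density, so the kernel is never differentiated. The ranks are removed by a discretization that needs no tightness of the tail empirical process.

Section 2 treats independent samples and Section 3 time series. Section 4 applies the results to the Pickands kernel, and Section 5 lists open problems. The proofs are in the appendices.

## 2. Asymptotic theory: independent sample

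### 2.1. Conditions and theorem

Put $U(t)=\inf\{x:F(x)\ge1-1/t\}$ and $h_\gamma(y)=\int_1^yu^{\gamma-1}\,du$. Let $\xi_1,\dots,\xi_{q-1}$ be independent and uniform on $(0,1)$, so that the $Z_j=h_\gamma(1/\xi_j)$ are $\mathrm{GP}(\gamma)$.

**Condition 1.** For some $p\ge2$, $\mathbb E|K(Z_1,\dots,Z_{q-1},0)|^p<\infty$.

**Condition 2.** For large $t$, $U$ is twice differentiable with $U'>0$, and
$$A(t)=tU''(t)/U'(t)-\gamma+1\to0.$$
Either $A$ has eventually constant sign and $|A|$ is regularly varying with index $\rho\le0$, or $A$ is eventually zero, in which case we put $\rho=0$.

**Condition 3.** As $n\to\infty$, we have $k\to\infty$, $\ln n=o(m)$ and $\sqrt kA(m)\to\lambda\in\mathbb R$.

**Condition 4.** For some $m_0\ge q$ and $\eta_0>0$, $\mathbb E|K_{m_0}(X_1',\dots,X_{m_0}')|^{\eta_0}<\infty$, where the $X_i'$ are independent with law $F$.

Unless $A$ is eventually zero, $m\to\infty$ and $\sqrt kA(m)=O(1)$ give $k\le m^{1-2\rho}$ for large $n$. The requirement $\ln n=o(m)$ is then automatic. Condition 4 serves only to control observations outside the tail.

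Write $\theta=\mathbb EK(Z_1,\dots,Z_{q-1},0)$. For $x\in(0,\infty)^q$ and $u\in(0,1)$, define
$$
\kappa(x)=K\bigl(h_\gamma(1/x_1),\dots,h_\gamma(1/x_q)\bigr)-\theta,\qquad
\kappa_1(u)=\mathbb E\,\kappa(u,\xi_2,\dots,\xi_{q-1},1).
$$
The influence function will be
$$
\psi(x)=\frac{x^{q-1}}{(q-2)!}\int_0^1e^{-x/u}u^{-q}\kappa_1(u)\,du,\qquad x>0 .
$$
It is smooth even when $K$ is not. Let $x_*=1$ if $\gamma\ge0$ and $x_*=0$ if $\gamma<0$, and put
$$
H(x)=\int_x^{x_*}s^{-\gamma-1}h_\rho(1/s)\,ds,\qquad
B_K=-\int_0^\infty\psi'(x)\,x^{\gamma+1}H(x)\,dx.\tag{2.1}
$$
Finally, let $V_i=1-F(X_i)$ and $W_i=mV_i$. Then $W_i$ is uniform on $(0,m)$ and $X_i=U(m/W_i)$ almost surely.

**Theorem 2.1.** *If the $X_i$ are independent and Conditions 1–4 hold, then*
$$
\sqrt k\,(U_n^m-\theta)=\frac1{\sqrt k}\sum_{i=1}^n\psi(W_i)+\lambda B_K+o_P(1),\tag{2.2}
$$
*and this converges in law to $N(\lambda B_K,\sigma_K^2)$, where $\sigma_K^2=\int_0^\infty\psi^2<\infty$.*

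A normal law with variance zero is a point mass. The hypotheses of [8, Theorems 2.1 and 3.2] imply Conditions 1–4. The normal distribution, which has $\rho=0$ and appears in the simulations of [8], is now covered as well.

### 2.2. Sharpness of the moment condition

**Proposition 2.2.** *For every $p\in(0,2)$ there is a kernel with $q=3$ and a finite $p$th moment under $\mathrm{GP}(1)$ with the following property. For independent $\mathrm{GP}(1)$ data, any $m\to\infty$ with $k\to\infty$, and any constants $c_n$, we have $\sqrt k\,|U_n^m-c_n|\to\infty$ in probability.*

## 3. Asymptotic theory: sample drawn from a stationary time series

### 3.1. Conditions and main result

Let $\beta(\ell)$ be the coefficient of absolute regularity between $\sigma(X_i:i\le0)$ and $\sigma(X_i:i>\ell)$. The next two conditions are of the kind used for tail empirical processes in [3, 4, 5].

**Condition 5.** There are integers $\ell=\ell_n\ge0$ and $r=r_n\ge1$ with $\ell=o(r)$, $r=o(\sqrt k)$ and $(n/r)\beta(\ell)\to0$.

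**Condition 6.** There are $C,v_0>0$ such that $\operatorname{var}(\sum_{i=1}^d1\{V_i\le v\})\le Cdv$ for all $d\ge1$ and $0<v\le v_0$. For all $x,y>0$, the following limit exists:
$$
\Lambda(x,y)=\lim_{n\to\infty}\frac mr\operatorname{cov}\Bigl(\sum_{i=1}^r1\{W_i\le x\},\sum_{i=1}^r1\{W_i\le y\}\Bigr).
$$

Suppose, for instance, that $r\to\infty$ and that for all $x,y>0$ the limits $\Lambda_h(x,y)=\lim_{v\downarrow0}v^{-1}\mathbb P(V_0\le vx,V_h\le vy)$ exist and
$$
\lim_{j\to\infty}\limsup_{v\downarrow0}\frac1v\sum_{h>j}\bigl|\operatorname{cov}(1\{V_0\le vx\},1\{V_h\le vy\})\bigr|=0.\tag{3.1}
$$
Expanding over lags shows that Condition 6 then holds with
$$\Lambda(x,y)=x\wedge y+\sum_{h\ge1}\{\Lambda_h(x,y)+\Lambda_h(y,x)\}.$$

Mixing does not prevent neighboring observations from falling close to a singularity of $K$, so one more condition is needed. Call an index set *separated* if its distinct elements differ by at least $r$. Let $M_n$ be the maximum of $|K(X_I)|$ over the $q$-subsets of $[n]$ that are not separated, with $M_n=0$ if there are none.

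**Condition 7.** $rM_n=o_P(\sqrt k)$.

For bounded kernels this follows from Condition 5, even if the data have ties. If $\sup_I\mathbb E|K(X_I)|^a<\infty$, it holds as soon as $r(rn^{q-1})^{1/a}=o(\sqrt k)$.

**Theorem 3.1.** *If Conditions 1–7 hold, with $p>2$ in Condition 1, then (2.2) holds and*
$$
\sqrt k\,(U_n^m-\theta)\xrightarrow{d}N(\lambda B_K,\sigma_{K,\Lambda}^2),\qquad
\sigma_{K,\Lambda}^2=\int_0^\infty\!\!\int_0^\infty\psi'(x)\psi'(y)\Lambda(x,y)\,dx\,dy .
$$

Dependence thus leaves the bias unchanged. If $\Lambda(x,y)=x\wedge y$, as happens under (3.1) when all $\Lambda_h$ vanish, the variance is unchanged too.

### 3.2. Structure of the proof of Theorems 2.1 and 3.1

Rank the observations from the largest down, breaking ties by index. Let $R_I$ be the largest rank among the observations indexed by $I$. A $q$-set $I$ forms the top $q$ of exactly $\binom{n-R_I}{m-q}$ blocks; similar counts are used in [8, 9, 12]. Hence
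$$
U_n^m-\theta=k^{-q}\sum_{|I|=q}\omega_n\Bigl(\frac{R_I-q}{k}\Bigr)\{K(X_I)-\theta\},\tag{3.2}
$$
where
$$
\omega_n(s)=k^q\prod_{i=0}^{q-1}\frac{m-i}{n-i}\,\prod_{i=q}^{m-1}\Bigl(1-\frac{ks}{n-i}\Bigr)_+,\qquad s\ge0 .
$$
Let $\psi_n$ be defined like $\psi$, with $\omega_n(x/u)$ in place of $e^{-x/u}$.

Lemma A.2 constructs a level $L=L_n$ and an increasing bijection $\tau$ of $(0,\infty)$, depending on $n$ and close to the identity. Applied coordinatewise, it satisfies
$$
K(X_I)-\theta=\kappa(\tau(W_I))\quad\text{whenever }W_I\in[k^{-2},L]^q.\tag{3.3}
$$
With $x^\vee=\max_ix_i$, put $f_n(x)=\kappa(\tau(x))\,\omega_n(x^\vee)1\{x^\vee\le L\}$. For functions of $q$ variables and of one variable, respectively, write
$$
S(f)=k^{-q}\sum_{|I|=q,\ I\text{ separated}}f(W_I),\qquad
\mathbb G_n(f)=k^{-1/2}\sum_{i=1}^n\{f(W_i)-\mathbb Ef(W_i)\}.
$$

**Proposition 3.2.** *Under Conditions 1–5 and 7, $U_n^m-\theta=S(f_n)+o_P(k^{-1/2})$.*

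**Proposition 3.3.** *Under Conditions 1–3 and 5, $\sqrt k\,S(f_n)=\mathbb G_n(\psi_n)+\lambda B_K+o_P(1)$.*

**Proposition 3.4.** *Under the hypotheses of either theorem, $\mathbb G_n(\psi_n)=k^{-1/2}\sum_i\psi(W_i)+o_P(1)$. This converges to the centered normal law with the variance stated in that theorem.*

Together, the propositions prove Theorem 3.1. They also prove Theorem 2.1, because independent data satisfy Conditions 5 and 7 with $\ell=0$ and $r=1$.

## 4. Estimating the extreme value index

The Pickands kernel of [8] is
$$
K_{\mathrm P}(x_1,x_2,x_3)=\ln\frac{(x_1-x_2)^2}{(x_1-x_3)(x_2-x_3)},\qquad x_1>x_2>x_3 .
$$
We extend it by symmetry and set it to zero at ties. Under the GP law it has mean $\theta=\gamma$ and moments of all orders [8, Proposition 4.1 and proof of Theorem 4.2]. Let $U_{n,\mathrm P}^m$ be its extreme U-statistic.

**Theorem 4.1.** *Assume Conditions 2 and 3, and one of the following for some $\eta>0$.*

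*(a) The $X_i$ are independent and $\mathbb E\bigl|\ln|X_1-X_2|\bigr|^\eta<\infty$.*

*(b) Conditions 5 and 6 hold with $r\ln n=o(\sqrt k)$. Moreover, $\mathbb E|X_0|^\eta<\infty$ and $\sup_{h\ge1}\mathbb P(|X_h-X_0|\le z)=O(z^\eta)$ as $z\downarrow0$.*

*Then $\sqrt k(U_{n,\mathrm P}^m-\gamma)$ is asymptotically normal, with the variance of Theorem 2.1 or 3.1, respectively. The mean is $\lambda B_{K_{\mathrm P}}$, where*
$$
B_{K_{\mathrm P}}=\Gamma(2-\rho)\int_0^1\frac{h_{\gamma+\rho}(1/u)}{h_\gamma(1/u)}\,du.\tag{4.1}
$$

**Example 4.2.** Let $X_i=\max\{aX_{i-1},(1-a)E_i\}$ be stationary, with $0<a<1$ and independent unit Fréchet variables $E_i$. Its extremes occur in clusters. Part (b) applies with $\gamma=1$, $\rho=-2$ and $m=\lfloor n^b\rfloor$ for any $1/5\le b<1$. The asymptotic variance is
$$
\int_0^\infty\psi(x)^2\,dx+2\sum_{h\ge1}\int_0^\infty\psi(x)\psi(x/a^h)\,dx .
$$

## 5. Discussion and open problems

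When extremes cluster, the variance depends on $\Lambda$, so the parametric bootstrap suggested in [8] does not estimate it in general. The expansion (2.2) suggests a block estimator built from $\psi$ and the ranks. We have studied neither its consistency nor finite-sample performance.

We do not know whether $p=2$ suffices in Theorem 3.1. Also, if $\beta$ decays exactly geometrically, Condition 5 forces $k/\ln^2n\to\infty$. This is harmless for $\rho<0$ but can conflict with Condition 3 when $\rho=0$.

## Appendix A. Preliminary representations and bounds

Throughout, $n$ is large, and $C,c$ are positive constants that may change from line to line. The norm $\|\cdot\|$ is that of $L^2$ for Lebesgue measure. We put
$$\Delta=r/k=o(k^{-1/2}),\qquad\varepsilon=k^{-1/3}.$$

By invariance, $\kappa$ is homogeneous of degree zero. Splitting according to the largest coordinate gives, for $a\in\{1,2\}$ and any $v$ with $\int s^{q-1}|v(s)|\,ds<\infty$,
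$$
\int|\kappa(x)|^a|v(x^\vee)|\,dx\le C\int_0^\infty s^{q-1}|v(s)|\,ds,\tag{A.1}
$$
$$
\int_{(0,s)^{q-1}}\kappa(s,x_2,\dots,x_q)\,dx_2\cdots dx_q=0,\qquad\int\kappa(x)v(x^\vee)\,dx=0.\tag{A.2}
$$
For $f$ on $(0,\infty)^q$, let $\pi_df$ be its Lebesgue integral over the last $q-d$ coordinates. We read $\|\pi_0f\|$ as $|\int f|$.

**Lemma A.1.** *We have $0\le\omega_n(s)\le e^{-s/2}$, $|\omega_n'(s)|\le2e^{-s/2}$ almost everywhere, and $\omega_n(s)\to e^{-s}$ locally uniformly. Under Condition 1,*
$$\pi_1[\kappa(x)\omega_n(x^\vee)]=(q-1)!\,\psi_n,\qquad\int_0^\infty\psi=0 .$$
*Moreover, there is $g\in L^2$ with $g(x)\le Cx^{-1/p}e^{-x/12}$ such that, uniformly in $x>0$ and $y\in[x/2,2x]$,*
$$
|f(y)|+y|f'(y)|\le\begin{cases}Cg(x)&\text{for }f=\psi\text{ or }f=\psi_n,\\ o(1)\,g(x)&\text{for }f=\psi_n-\psi.\end{cases}
$$

*Proof.* The constant $\omega_n(0)$ is at most one and tends to one. Each of the other $m-q$ factors is at most $e^{-s/m}$, and their slopes $k/(n-i)$ are uniformly $(1+o(1))/m$. This gives both bounds. It also gives locally uniform convergence of $\omega_n(s)$ and $-\omega_n'(s)$ to $e^{-s}$.

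Let $v$ be $\omega_n$ or $s\mapsto e^{-s}$. By (A.2), the region where the first coordinate is the largest contributes nothing to $\pi_1[\kappa(x)v(x^\vee)]$. Therefore
$$
\frac{\pi_1[\kappa(x)v(x^\vee)](y)}{q-1}=\int_y^\infty s^{q-2}v(s)\kappa_1(y/s)\,ds=\int_0^1(y/u)^{q-1}v(y/u)\kappa_1(u)\frac{du}u.\tag{A.3}
$$
With (A.2), this proves the two identities.

Define $g$ by the integrals in (A.3), with $v(s)=e^{-s/6}$ and $|\kappa_1|$ in place of $\kappa_1$. Note that $\kappa_1\in L^p(0,1)$. Minkowski's inequality in the first integral gives $g\in L^2$. In the second, use $e^{-x/(6u)}\le e^{-x/12}e^{-x/(12u)}$ and Hölder's inequality to get the pointwise bound.

Differentiating the second integral shows that the function $f$ associated with a weight $v$ satisfies
$$|f(y)|+y|f'(y)|\le Cg(x)\operatorname*{ess\,sup}_{s>0}e^{s/3}\{|v(s)|+s|v'(s)|\}.$$
The supremum is bounded for both weights and tends to zero for their difference. ∎

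Let $c_0=1+|\rho|+|\gamma|$ and $\delta=1/(10c_0)$. Put $L=k^\delta$, except that $L=\sqrt{m\ln n}$ if $A$ is eventually zero. In the first case $k\le m^{1-2\rho}$ gives $L\le m^{1/5}$. In both cases, $L/\ln k\to\infty$ and $L=o(m)$.

**Lemma A.2.** *Assume Conditions 1–3.*

*(a) There is an increasing, piecewise $C^1$ bijection $\tau$ of $(0,\infty)$ satisfying (3.3) such that, with $J=(\tau^{-1})'$,*
$$\max\bigl\{|\tau(x)/x-1|,\ |\tau^{-1}(x)/x-1|,\ |J(x)-1|\bigr\}\le\varepsilon .$$
*If $A$ is eventually zero, $\tau$ is the identity. Otherwise, for all $x>0$,*
$$
|\tau(x)/x-1|\le C|A(m)|(x^{-1/20}+x^{c_0}),\qquad\frac{\tau(x)-x}{A(m)}\to-x^{\gamma+1}H(x).\tag{A.4}
$$

*(b) For every small $\eta>0$ there are $C$ and $t_1$ such that, for $t\ge t_1$ and $0<z<1$,*
$$\int_{[z,1]^q}|K(U(t/x_1),\dots,U(t/x_q))-\theta|\,dx\le\exp(Cz^{-\eta}).$$
*If $A$ is eventually zero, the integral is bounded.*

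*Proof.* Define
$$
\alpha_t(s)=\int_1^{1/s}A(tu)\frac{du}u,\qquad
\varphi(x)=\int_x^{x_*}s^{-\gamma-1}ds,\qquad
Q_t(x)=\int_x^{x_*}s^{-\gamma-1}e^{\alpha_t(s)}ds .
$$
The definition of $A$ gives $U'(t/s)=U'(t)s^{1-\gamma}e^{\alpha_t(s)}$. Hence $U(t/x)$ is an increasing affine function of $Q_t(x)$, while $\varphi(x)-h_\gamma(1/x)$ is constant. Wherever $\tau_t=\varphi^{-1}\circ Q_t$ is defined, we get
$$
K(U(t/x_1),\dots,U(t/x_q))-\theta=\kappa(\tau_t(x_1),\dots,\tau_t(x_q)),\qquad
\tau_t'(s)=\Bigl(\frac{\tau_t(s)}s\Bigr)^{\gamma+1}e^{\alpha_t(s)}.\tag{A.5}
$$
If $A$ is eventually zero, then $\tau_t$ is the identity and we are done. Otherwise fix $\eta\le1/40$, with $2\eta<|\gamma|$ if $\gamma<0$. For large $t$,
$$|\alpha_t(s)|\le\eta\ln(1/s),\qquad0<s\le1.\tag{A.6}$$

(a) Since $m/L\to\infty$, Potter's bounds [2, Proposition B.1.9] give $|A(mu)|\le2|A(m)|\max(u^\eta,u^{\rho-1})$ for $u\ge1/L$. Thus $\alpha_m(s)/A(m)\to h_\rho(1/s)$, and $|\alpha_m(s)|\le C|A(m)|(s^{-\eta}+s^{1-\rho})$ on $(0,L]$. In particular, $\alpha_m$ is bounded on $[1,L]$. With (A.6), this yields
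$$|e^{\alpha_m(s)}-1|\le C|A(m)|(s^{-2\eta}+s^{1-\rho}),\qquad0<s\le L .$$
Put $D(x)=x^\gamma\{Q_m(x)-\varphi(x)\}$. Integration and dominated convergence give
$$|D(x)|\le C|A(m)|(x^{-1/20}+x^{c_0})\ \text{ on }(0,L],\qquad D(x)/A(m)\to x^\gamma H(x).$$
On $[k^{-2},L]$, both $D$ and $e^{\alpha_m}-1$ are therefore $O(k^{-2/5})$.

The equation defining $\tau_m$ reads $h_\gamma(x/\tau_m(x))=D(x)$. On $[k^{-2},L]$ it has the solution $\tau_m(x)=x\{1-D(x)+O(D(x)^2)\}$, and (A.5) gives $\tau_m'=1+O(k^{-2/5})$. Let $\tau=\tau_m$ on this interval. Extend it by keeping $\tau(x)/x$ constant on $(0,k^{-2}]$ and on $[L,\infty)$. All claims in (a) follow.

(b) For $x\le1$, (A.6) shows that $\tau_t(x)$ is defined and that

- $1\le\tau_t(x)^{-\gamma}=1+\gamma Q_t(x)\le x^{-\gamma-\eta}$ if $\gamma>0$;
- $0\le-\ln\tau_t(x)=Q_t(x)\le x^{-\eta}/\eta$ if $\gamma=0$;
- $x^{2|\gamma|}/2\le\tau_t(x)^{|\gamma|}=\gamma Q_t(x)\le2$ if $\gamma<0$.

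In each case $\tau_t\le C$ and, by (A.5), $|\ln\tau_t'(x)|\le Cx^{-\eta}$. A change of variables bounds the integral by $\exp(Cz^{-\eta})\int_{(0,C]^q}|\kappa|$. ∎

We use the following coupling. Suppose that each of $N$ random vectors has $\beta$-coefficient at most $\beta$ with the collection of its predecessors. Then their joint law is within total variation distance $(N-1)\beta$ of the product of the marginal laws [6, Lemma 2]. On an enlarged probability space, they therefore coincide with independent copies except with that probability.

A symmetric function is called *canonical* if its mean in any one argument, under the uniform law on $(0,m)$, is zero. Let $W_1',W_2',\dots$ be independent with that law, and write $\mathbb E[Y;\Omega]=\mathbb E[Y1_\Omega]$.

**Lemma A.3.** *Under Condition 5 there are events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ and the following properties. In (i) and (ii), $1\le d\le q$ and $I$ ranges over the separated $d$-subsets of $[n]$.*

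*(i) For every Borel $f$, $\mathbb E[\sum_I|f(W_I)|;\Omega_n]\le n^d\,\mathbb E|f(W'_{[d]})|$.*

*(ii) For canonical $f$ and constants $a_I$, $\mathbb E[(\sum_Ia_If(W_I))^2;\Omega_n]\le Cr^d\sum_Ia_I^2\,\mathbb Ef(W'_{[d]})^2$.*

*(iii) If $\operatorname{var}(\sum_{i\le d}f(W_i))\le Bd/m$ for all $d\le r$, then $\mathbb E[\mathbb G_n(f)^2;\Omega_n]\le CB$.*

*Proof.* For independent data, take $\Omega_n$ to be the whole space; the terms in (ii) are then orthogonal. Otherwise $\beta(0)>0$, so eventually $\ell\ge1$ and $b=\lfloor r/q\rfloor\ge\ell$.

Cut $[n]$ into consecutive intervals of length $b$, the last possibly shorter, and color them cyclically with $0,\dots,q$. Deleting one color leaves $O(n/r)$ runs of length at most $r$, with gaps of length $b$. For each deleted color, couple the runs with independent copies. Let $\Omega_n$ be the event that all $q+1$ couplings succeed. Its complement has probability $O((n/r)\beta(\ell))\to0$.

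Every set $I$ of at most $q$ indices misses a color; assign it to the smallest missing one. If $I$ is separated, its elements lie in distinct runs for that color. The coupled version of $W_I$ then has independent coordinates, which gives (i).

For (ii), treat each color separately, pass to the coupled variables, and group the sets $I$ by the collection of runs they meet. For two different groups, some run is met by only one of them. Conditioning on all other runs shows that the two group sums are orthogonal. Each group has at most $r^d$ members, so the Cauchy–Schwarz inequality gives (ii).

For (iii), the indices not of color $0$ form the runs left by deleting color $0$. The intervals of color $0$ lie in distinct runs left by deleting color $1$. On $\Omega_n$, each of these two parts is a sum of independent sums over intervals of length at most $r$. ∎

By (i), on $\Omega_n$ the separated tuples almost surely avoid any given Lebesgue null set.

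**Lemma A.4.** *Assume Condition 5. Let $f\in L^2$ be symmetric and vanish outside $(0,m]^q$. Then*
$$\mathbb E[S(f)^2;\Omega_n]\le C\sum_{d=0}^q\Delta^d\|\pi_df\|^2,\tag{A.7}$$
$$
\mathbb E\Bigl[\Bigl|S(f)-\frac1{q!}\int f-\frac{\mathbb G_n(\pi_1f)}{(q-1)!\sqrt k}\Bigr|;\Omega_n\Bigr]\le C\Delta\Bigl(\int|f|+\sum_{d=2}^q\|\pi_df\|\Bigr).\tag{A.8}
$$

*Proof.* Take the Hoeffding decomposition $f(x)=\sum_{I\subset[q]}f^{(|I|)}(x_I)$ under the uniform law on $(0,m)^q$. For $d\ge1$, $f^{(d)}$ is canonical with second moment at most $m^{d-2q}\|\pi_df\|^2$. Correspondingly,
$$S(f)=\sum_{d=0}^qS_d,\qquad S_d=k^{-q}\sum_{|I|=d}a_If^{(d)}(W_I),$$
where $a_I\le n^{q-d}$ counts the separated $q$-sets containing $I$. Lemma A.3(ii) gives
$$\mathbb E[S_d^2;\Omega_n]\le Ck^{-2q}r^dn^{2q-d}m^{d-2q}\|\pi_df\|^2=C\Delta^d\|\pi_df\|^2 .$$
Also $|S_0|\le|\int f|$, so (A.7) follows.

For $d\in\{0,1\}$ we have $a_I=\{1+O(r/n)\}n^{q-d}/(q-d)!$, uniformly in $I$. Dropping the $O(r/n)$ term turns $S_0+S_1$ into the two terms subtracted in (A.8). The resulting error in $L^1$ is at most $C(r/n)\int|f|$. ∎

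## Appendix B. Proof of Proposition 3.2

Let $\nu(s)=k^{-1}\sum_i1\{W_i\le s\}$. Lemma A.3(ii) with $d=1$ gives
$$
\mathbb E[\{\nu(t)-\nu(s)-(t-s)\}^2;\Omega_n]\le C\Delta(t-s),\qquad0\le s\le t\le m.\tag{B.1}
$$
By Chebyshev's inequality and a union bound, with probability tending to one $\nu(2^i)\ge2^{i-1}$ for all $i\ge0$ with $2^i\le m$. Also $\mathbb P(\min_iW_i<k^{-2})\le1/k$. We may therefore work on the part of $\Omega_n$ where
$$\min_iW_i\ge k^{-2},\qquad\nu(s)\ge(s-1)/4\quad\text{for }0\le s\le m.\tag{B.2}$$
Since $R_I>k\nu(W_I^\vee-)$, on this event
$$\omega_n((R_I-q)/k)\le C\exp(-W_I^\vee/8).\tag{B.3}$$

**Step 1: sets that are not separated.** Any $j$ indices contain at most $rj^{q-1}$ such $q$-sets. Group these sets by the integer $a$ with $(a-1)k<R_I\le ak$. Their total weight in (3.2) is at most
$$Ck^{-q}\sum_{a\ge1}r(ak)^{q-1}e^{-a/2}\le C\Delta .$$
They contribute at most $C\Delta(M_n+|\theta|)=o_P(k^{-1/2})$.

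**Step 2: separated sets with $W_I^\vee>L$.** Apply Lemma A.2(b) with $\eta\le1/(2+4/\delta)$. Let $s=2^jL\le m/t_1$, where $j\ge1$, and take $t=m/s$ and $z=k^{-2}/s$. If $L=k^\delta$, then $z^{-\eta}\le\sqrt s$. For either definition of $L$, Lemma A.3(i) gives
$$
\mathbb E\Bigl[k^{-q}\sum_{I\text{ separated}}|K(X_I)-\theta|\,1\{W_I\in[k^{-2},s]^q\};\Omega_n\Bigr]\le s^qe^{C\sqrt s}.
$$
By (B.3), the weights are at most $Ce^{-s/16}$ when $W_I^\vee>s/2$. Summing over $j$, the sets with $L<W_I^\vee\le m/(2t_1)$ contribute $O_P(e^{-cL})=o_P(k^{-1/2})$.

For the remaining sets, note that Condition 4 says
$$\mathbb E\bigl[|K(X'_{[q]})|^{\eta_0}F(\min_{i\le q}X_i')^{m_0-q}\bigr]<\infty .$$
We have $\min_{i\le n}F(X_i)\ge n^{-2}$ with probability at least $1-1/n$. Lemma A.3(i) then shows that the maximum of $|K(X_I)|$ over separated sets is $O_P(n^C)$. By (B.3), the sets with $W_I^\vee>m/(2t_1)$ contribute $O_P(n^Ce^{-cm})=o_P(k^{-1/2})$.

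By (3.3), it remains to compare $S(f_n)$ with
$$T_n=k^{-q}\sum_{I\text{ separated}}\omega_n((R_I-q)/k)\,\kappa(\tau(W_I))\,1\{W_I^\vee\le L\}.$$

**Step 3: thin layers.** Put $s_j=\min(j\Delta,L)$. For $1\le j\le\lceil L/\Delta\rceil$, let
$$f_{n,j}(x)=\kappa(\tau(x))\,1\{s_{j-1}<x^\vee\le s_j\}.$$
Write $\lesssim$ for an inequality up to a factor $C(1+s_j)^C$.

Substitute $y=\tau(x)$. The Jacobian is $1+O(\varepsilon)$, and $y^\vee$ ranges over an interval of length at most $2\Delta$. From (A.1) and (A.2),
$$\int|f_{n,j}|\lesssim\Delta,\qquad\|f_{n,j}\|^2\lesssim\Delta,\qquad\Bigl|\int f_{n,j}\Bigr|\lesssim\varepsilon\Delta .$$
The Cauchy–Schwarz inequality then gives $\|\pi_d|f_{n,j}|\|^2\lesssim\Delta$ for $d\ge1$.

For a better bound on $\pi_1f_{n,j}$, split it into two parts.

- The part where $x_1$ is the largest coordinate is supported on $(s_{j-1},s_j]$. By the first identity in (A.2), its absolute value is $\lesssim\varepsilon$.
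- In the other part, $(x_2,\dots,x_q)$ lies in a set of measure $\lesssim\Delta$. Its squared norm is therefore $\lesssim\Delta\|f_{n,j}\|^2$.

Hence $\|\pi_1f_{n,j}\|^2\lesssim\varepsilon^2\Delta+\Delta^2$, and (A.7) yields
$$
\mathbb E[S(|f_{n,j}|)^2;\Omega_n]\lesssim\Delta^2,\qquad
\mathbb E[S(f_{n,j})^2;\Omega_n]\lesssim\Delta^2(\varepsilon^2+\Delta).\tag{B.4}
$$

**Step 4: removing the ranks.** Write $\nu_j=\nu(s_j)$. If $s_{j-1}<W_I^\vee\le s_j$, then $\nu_{j-1}<R_I/k\le\nu_j$. By (B.2), the numbers $(R_I-q)/k$, $\nu_{j-1}$, $s_{j-1}$ and $W_I^\vee$ are all at least $s_j/4-1$. On that half-line $\omega_n$ has Lipschitz constant at most $Ce^{-s_j/8}$, so
$$
\omega_n\Bigl(\frac{R_I-q}k\Bigr)-\omega_n(W_I^\vee)=\omega_n(\nu_{j-1})-\omega_n(s_{j-1})+O\bigl(e^{-s_j/8}(\nu_j-\nu_{j-1}+\Delta)\bigr).
$$
The leading difference depends on $I$ only through $j$. Consequently,
$$
|T_n-S(f_n)|\le C\sum_je^{-s_j/8}\Bigl\{|\nu_{j-1}-s_{j-1}|\,|S(f_{n,j})|+(\nu_j-\nu_{j-1}+\Delta)\,S(|f_{n,j}|)\Bigr\}.
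$$
By (B.1), (B.4) and the Cauchy–Schwarz inequality, the expectation on $\Omega_n$ of the term in braces is $\lesssim\Delta^{3/2}\varepsilon+\Delta^2$. Since $\sum_je^{-s_j/8}(1+s_j)^C=O(1/\Delta)$, we conclude that
$$T_n-S(f_n)=O_P(\varepsilon\sqrt\Delta+\Delta)=o_P(k^{-1/2}).\qquad∎$$

## Appendix C. Proof of Proposition 3.3

Let $v_n(s)=\omega_n(\tau^{-1}(s))1\{\tau^{-1}(s)\le L\}$, so that $f_n(x)=\kappa(y)v_n(y^\vee)$ for $y=\tau(x)$. Lemmas A.1 and A.2, together with $L/\ln k\to\infty$, give
$$|v_n(s)-\omega_n(s)|\le C\varepsilon e^{-s/4}.\tag{C.1}$$
By (A.1) and the Cauchy–Schwarz inequality, each $\pi_d[|\kappa(y)|e^{-y^\vee/4}]$ has finite norm. Hence $\int|f_n|$ and all $\|\pi_df_n\|$ are bounded, and (A.8) gives
$$\sqrt k\,S(f_n)=\frac{\sqrt k}{q!}\int f_n+\frac{\mathbb G_n(\pi_1f_n)}{(q-1)!}+o_P(1).\tag{C.2}$$

**The random term.** Changing variables in the last $q-1$ coordinates and using (C.1), we get
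$$\|\pi_1f_n/(q-1)!-\psi_n\circ\tau\|=O(\varepsilon).$$
By Lemma A.1,
$$|\psi_n(\tau(x))-\psi_n(x)|\le C|\tau(x)/x-1|\,g(x),\tag{C.3}$$
so $\|\psi_n\circ\tau-\psi_n\|=O(\varepsilon)$ as well. Lemma A.3(ii) gives $\mathbb E[\mathbb G_n(f)^2;\Omega_n]\le Cr\|f\|^2$ for every $f\in L^2$. Since $r\varepsilon^2\to0$, the random term in (C.2) equals $\mathbb G_n(\psi_n)+o_P(1)$.

**The bias.** We have
$$\int f_n=\int\kappa(y)v_n(y^\vee)\prod_iJ(y_i)\,dy,\qquad\prod_iJ(y_i)=1+\sum_i\{J(y_i)-1\}+O(\varepsilon^2).$$
The constant term integrates to zero by (A.2). In the linear terms, (C.1) lets us replace $v_n$ by $\omega_n$ at a cost of $O(\varepsilon^2)$. Therefore
$$\frac1{q!}\int f_n=\int\psi_n\,(J-1)+O(\varepsilon^2)=\int(\psi_n\circ\tau-\psi_n)+O(\varepsilon^2),$$
and $\sqrt k\varepsilon^2\to0$.

If $A$ is eventually zero, the last integral vanishes and $\lambda=0$. Otherwise, Lemma A.1 and (A.4) give, for each $x>0$,
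$$\frac{\psi_n(\tau(x))-\psi_n(x)}{A(m)}\to-\psi'(x)x^{\gamma+1}H(x).$$
By (C.3) and (A.4), the left side is dominated by $C(x^{-1/20}+x^{c_0})x^{-1/2}e^{-x/12}$, which is integrable. Thus (2.1) converges absolutely, and the first term in (C.2) tends to $\lambda B_K$. ∎

## Appendix D. Proof of Proposition 3.4

Since $\int\psi=0$ and $\ln n=o(m)$,
$$k^{-1/2}n\,\mathbb E\psi(W_1)=-\sqrt k\int_m^\infty\psi\to0 .$$
It therefore suffices to show that $\mathbb G_n(\psi_n-\psi)=o_P(1)$ and to find the limit of $\mathbb G_n(\psi)$.

**Independent data.** By Lemma A.1, $\operatorname{var}\mathbb G_n(\psi_n-\psi)\le\|\psi_n-\psi\|^2\to0$. Also $\operatorname{var}\mathbb G_n(\psi)\to\int\psi^2$. Lindeberg's condition holds because $\int\psi^21\{|\psi|>\eta\sqrt k\}\to0$ for every $\eta>0$.

**Dependent data.** Let $f$ be locally Lipschitz, with $f(\infty)=0$ and $x|f'(x)|\le Cg(x)$. Then $f(W_i)=-\int1\{W_i\le x\}f'(x)\,dx$. Split this integral at $v_0m$ and apply Minkowski's inequality and Condition 6. Uniformly in $d\le r$,
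$$
\Bigl\{\operatorname{var}\sum_{i\le d}f(W_i)\Bigr\}^{1/2}\le C\sqrt{d/m}\,\Bigl\{\int_0^\infty\sqrt x\,|f'(x)|\,dx+ne^{-v_0m/12}\Bigr\}.\tag{D.1}
$$
Lemma A.3(iii) now gives
$$\mathbb E[\mathbb G_n(f)^2;\Omega_n]\le C\Bigl(\int_0^\infty\sqrt x\,|f'(x)|\,dx\Bigr)^2+o(1).\tag{D.2}$$
As $p>2$, we have $\int x^{-1/2}g(x)\,dx<\infty$. Hence $\mathbb G_n(\psi_n-\psi)=o_P(1)$. Since $|\Lambda(x,y)|\le C\sqrt{xy}$, the integral defining $\sigma^2_{K,\Lambda}$ also converges absolutely.

For $0<a<1$, consider the bounded function $\psi^a(x)=-\int_x^\infty\psi'(s)1\{a\le s\le1/a\}\,ds$. Split $[n]$ into $N=\lfloor n/(r+\ell)\rfloor$ big blocks of length $r$, alternating with small blocks of length $\ell$, and a remainder. The remainder contributes $O(r/\sqrt k)\to0$ to $\mathbb G_n(\psi^a)$.

Each of the two families of blocks can be coupled with independent copies, with failure probability at most $N\beta(\ell)\to0$. By (D.1), the coupled small blocks contribute a variance of order $\ell/r\to0$. The contributions of the coupled big blocks are independent and uniformly $O(r/\sqrt k)$. By Condition 6 and bounded convergence, their total variance satisfies
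$$\frac Nk\operatorname{var}\sum_{i\le r}\psi^a(W_i)\to\sigma_a^2:=\iint_{[a,1/a]^2}\psi'(x)\psi'(y)\Lambda(x,y)\,dx\,dy .$$
Lindeberg's theorem gives $\mathbb G_n(\psi^a)\xrightarrow{d}N(0,\sigma_a^2)$.

Finally, let $a\downarrow0$. Then $\sigma_a^2\to\sigma_{K,\Lambda}^2$, and (D.2) gives $\limsup_n\mathbb E[\mathbb G_n(\psi-\psi^a)^2;\Omega_n]\to0$. ∎

## Appendix E. Proofs for Sections 2.2 and 4

*Proof of Proposition 2.2.* Choose $a\in(1/2,1)$ with $ap<1$. Let $K=\{(x_1-x_2)/(x_2-x_3)\}^a$ for $x_1>x_2>x_3$, extended by symmetry and by zero at ties. After a shift, the data are standard Pareto variables $Y_i$. The variable in Condition 1 is distributed as the $a$th power of
$$(Y_{2:2}/Y_{1:2}-1)\cdot Y_{1:2}/(Y_{1:2}-1).$$
The two factors are independent and have all positive moments of order below one. So the $p$th moment of the kernel is finite.

Let $Y_{(1)}>\dots>Y_{(n)}$ be the ordered sample. The ratio $Y=Y_{(1)}/Y_{(2)}$ is standard Pareto and independent of $(Y_{(i)})_{i\ge2}$. Given the latter, write $U_n^m=\Phi(Y)$. Differentiate the weighted sum of kernel values in (3.2), keeping only the triples of ranks $(1,i,j)$ with $k\le i<j\le2k$. The other terms are nondecreasing in $Y$. Since $a<1$,
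$$
\sqrt k\,\Phi'(y)\ge ck^{-5/2}\sum_{k\le i<j\le2k}ay^{a-1}\Bigl(\frac{Y_{(2)}}{Y_{(i)}}\Bigr)^a\ge\Xi_n\,ay^{a-1},
$$
where $\Xi_n=ck^{-1/2}(Y_{(2)}/Y_{(\lceil k\rceil)})^a$.

Both $Y_{(2)}/n$ and $kY_{(\lceil k\rceil)}/n$ converge in law to positive finite limits. As $a>1/2$, it follows that $\Xi_n\to\infty$ in probability. The density of $Y^a$ is at most $1/a$. For each $M>0$, the conditional probability of $\sqrt k|U_n^m-c_n|\le M$ is therefore at most $2M/(a\Xi_n)$, which tends to zero in probability. ∎

*Proof of Theorem 4.1.* We have $|K_{\mathrm P}(x)|\le4\max_{i<j}|\ln|x_i-x_j||$. In case (a), this gives Condition 4 with $m_0=3$.

In case (b), a union bound gives $\max_{1\le i<j\le n}|\ln|X_i-X_j||=O_P(\ln n)$, so Condition 7 holds. Since $\beta(h)\to0$, the bound on $\mathbb P(|X_h-X_0|\le z)$ passes to independent copies. Together with $\mathbb E|X_0|^\eta<\infty$, this gives Condition 4. Theorems 2.1 and 3.1 thus apply, and it remains to prove (4.1).

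Let $\rho<0$. The constant (2.1) depends on $F$ only through $(\gamma,\rho)$, so we may compute it in one convenient model. Take independent data with
$$U(t)=\int_1^ts^{\gamma-1}\exp(s^\rho/\rho)\,ds,\qquad m\sim n^{1/(1-2\rho)}.$$
Then $A(t)=t^\rho$ and $\lambda=1$. The law $F$ has a density, is supported in $[0,\infty)$, and its distribution function is Hölder continuous. Conditions 2–4 and 8 of [8] therefore hold. By [8, Theorem 4.2], the limit law is normal with mean
$$
\frac{\Gamma(3-\rho)}2\,\mathbb E\sum_{j=1}^2\partial_jK_{\mathrm P}\bigl(h_\gamma(Y_{2:2}),h_\gamma(Y_{1:2}),0\bigr)\,\frac{(h_{\gamma+\rho}-h_\gamma)(Y_{3-j:2})}{\rho},
$$
where $Y_1,Y_2$ are independent standard Pareto variables. By uniqueness of limits, this equals $B_{K_{\mathrm P}}$.

The term $h_\gamma$ in the last factor contributes zero, by scale invariance. Put
$$d(y,z)=\frac{h_{\gamma+\rho}(y)-h_{\gamma+\rho}(z)}{h_\gamma(y)-h_\gamma(z)}.$$
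The expectation above equals $(2/\rho)\{\mathbb Ed(Y_1,Y_2)-\mathbb Ed(Y_1,1)\}$. Since $d$ is homogeneous of degree $\rho$,
$$\mathbb Ed(Y_1,Y_2)=\mathbb E[Y_{1:2}^\rho]\,\mathbb Ed(Y_1,1)=\frac2{2-\rho}\,\mathbb Ed(Y_1,1).$$
Thus $B_{K_{\mathrm P}}=\Gamma(2-\rho)\,\mathbb Ed(Y_1,1)$, which is (4.1).

For $\rho=0$, let $\rho\uparrow0$ in (2.1) and (4.1). Dominated convergence applies because $|h_\rho(1/s)|\le|\ln s|\max(1,s)$ for $-1\le\rho\le0$, and the integrand in (4.1) lies in $[0,1]$. ∎

*Verification of Example 4.2.* The margins are unit Fréchet, so $U(t)=-1/\ln(1-1/t)$ and $A(t)\sim-1/(6t^2)$. We can write $X_h=\max\{a^hX_0,(1-a^h)E\}$, with $E$ unit Fréchet and independent of $X_0$.

Two stationary versions of this Markov chain, with independent starting values and common innovations, agree from time $h$ on with probability at least $1-2a^h$. Hence $\beta(\ell)\le2a^\ell$, and we may take $\ell=\lceil C\ln n\rceil$ and $r=\lceil\ln^2n\rceil$. The Fréchet density is bounded, so $\mathbb P(|X_h-X_0|\le z)\le Cz/(1-a)$.

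Finally,
$$\mathbb P(X_0\le s,X_h\le t)=\exp\{-1/s-1/t+\min(1/s,a^h/t)\}.$$
This gives (3.1) and $\Lambda_h(x,y)=\min(x,a^hy)$. The variance formula follows from Fubini's theorem. ∎
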